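\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\mE{{\mathbb E}}
\def\mH{{\mathbb H}}
\def\mI{{\mathbb I}}
\def\mL{{\mathbb L}}
\def\mR{{\mathbb R}}
\def\mW{{\mathbb W}}
\def\sF{{\mathscr F}}
\def\cO{{\mathcal O}}
\def\cJ{{\mathcal J}}
\def\dif{{\mathrm d}}
\def\e{{\mathrm e}}
\def\tr{{\mathrm t}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\div{\operatorname{div}}
\def\esssup{\operatorname*{ess\,sup}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title[SDEs with critical Sobolev diffusion and drift]{Stochastic differential equations with critical Sobolev diffusion and drift: the exact range of uniqueness}
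\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study uniformly elliptic stochastic differential equations in $\mR^d$, $d\geq2$, whose drift and diffusion gradient belong to spaces $L^q_tL^p_x$. When $d/p+2/q\leq1$ and $p>d$, we prove pathwise uniqueness among all solutions, with no a priori Krylov estimate. In the same range we obtain Sobolev and Malliavin differentiability, the Bismut--Elworthy--Li formula, and Lipschitz stability with respect to both coefficients. At the remaining endpoint $p=d$ we construct a divergence free drift, arbitrarily small in $C_tL^d_x$, for which uniqueness in law fails from every starting point. Together these results answer a question of R\"ockner and Zhao.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $d\geq2$ and $T<S\leq T+1$. We consider the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
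\dif X_{t,s}=b_s(X_{t,s})\dif s+\sigma_s(X_{t,s})\dif W_s,\quad X_{t,t}=x\in\mR^d,\quad T\leq t\leq s\leq S,
\end{equation}
where $b$ and $\sigma$ are Borel functions with values in $\mR^d$ and $\mR^{d\times d}$, and $W$ is a $d$-dimensional Brownian motion. A \emph{solution} is a continuous adapted process, on any filtered probability space carrying $W$, such that $\int_t^S|b_s(X_{t,s})|\dif s<\infty$ and the integral form of \eqref{SDE} holds almost surely. It is \emph{strong} if it is adapted to the completed filtration of the increments of $W$. We write $\mL^q_p(T,S):=L^q([T,S];L^p(\mR^d))$ and usually omit the time interval.

For $\sigma=\mI$, strong well-posedness was proved by Veretennikov \cite{Ve} for bounded $b$, and by Krylov and R\"ockner \cite{KR} for $b\in\mL^q_p$ with $\frac dp+\frac2q<1$. Zhang \cite[Theorem 1.1]{Zh} treated uniformly elliptic, H\"older continuous $\sigma$ with $\nabla\sigma,b\in\mL^p_p$ and $p>d+2$, as well as $x$-independent $\sigma$ with $b$ in the Krylov--R\"ockner class. Besides well-posedness, his theorem gives Sobolev and Malliavin differentiability, a derivative formula, and Lipschitz dependence on $b$. This theory was extended to all exponents with $\frac dp+\frac2q<1$ and to uniformly continuous $\sigma$ in \cite{XXZZ}. Stability in negative Sobolev norms was obtained in \cite{GL}.

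On the critical line $\frac dp+\frac2q=1$, Zvonkin's transformation is no longer available. Beck, Flandoli, Gubinelli and Maurelli \cite{BFGM} solved the additive equation for almost every starting point. Krylov \cite{Kr21} treated time-independent $\nabla\sigma,b\in L^d$. For $\sigma=\mI$ and $d\geq3$, R\"ockner and Zhao \cite{RZ} constructed strong solutions from every point when $b\in\mL^q_p$ with $d<p<\infty$, or when $b\in C([T,S];L^d)$. Morrey and form-bounded coefficients were studied in \cite{Kr22,KrB,KM,BK}. Most recently, Luo and Zhao \cite{LZ} constructed a Sobolev flow of homeomorphisms for $b$ and $\nabla\sigma$ with small form bounds, which covers the critical line for $p>d$. They also found a drift in $\mL^\infty_d$ with no strong solution.

For general time-dependent critical drifts, the uniqueness statements in these works are \emph{conditional}: they compare only solutions that are assumed to satisfy a Krylov estimate. R\"ockner and Zhao \cite[Remark 1.2(iii)]{RZ} asked whether this restriction can be removed. Krylov \cite[Section 2]{Kr22} removed it for $p\geq d+1$, leaving the cases $d<p<d+1$ and $p=d$. We show that the answer is positive for every $p>d$ and negative for $p=d$. We also extend the other conclusions of \cite{Zh} to the critical line.

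We call a pair $(p,q)\in[1,\infty]^2$ \emph{admissible} if
$$
p>d\quad\text{and}\quad \tfrac dp+\tfrac2q\leq1.
$$
An admissible pair is \emph{critical} if equality holds, and \emph{subcritical} otherwise. The pair $(\infty,2)$ is critical. We assume no uniform continuity of $\sigma$, only the following:
\begin{enumerate}[{\bf (H$_K$)}]
\item $\sigma_s$ is weakly differentiable for almost every $s$, and for some $K\geq1$,
$$
K^{-1}|\xi|\leq|\sigma^\tr_s(x)\xi|\leq K|\xi|,\quad s\in[T,S],\ x,\xi\in\mR^d.
$$
\end{enumerate}
Below, $D$ is the Malliavin derivative, $\mH$ is the Cameron--Martin space, and $B_r(z)$ is the open ball of radius $r$ and center $z$. Our main result is the following.

\begin{theorem}\label{Main}
Assume {\bf (H$_K$)} and that, for two admissible pairs $(p_1,q_1)$ and $(p_2,q_2)$,
\begin{equation}\label{U}
\|\nabla\sigma\|_{\mL^{q_1}_{p_1}}+\|b\|_{\mL^{q_2}_{p_2}}\leq U<\infty.
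\end{equation}
Let $t\in[T,S)$ and $m\geq2$. The following statements hold, with constants $C$ depending only on $d,K,U,m$ and the exponents.
\begin{enumerate}[{\bf (A)}]
\item For every $x\in\mR^d$, SDE \eqref{SDE} has a strong solution $X_{t,s}(x)$. Pathwise uniqueness and uniqueness in law hold among all solutions. The solution has a version that is jointly continuous in $(s,x)$.
\item For each $s$, the map $x\mapsto X_{t,s}(x)$ is almost surely weakly differentiable, and
\begin{equation}\label{B1}
\sup_{z\in\mR^d}\int_{B_1(z)}\mE\Big(\sup_{s\in[t,S]}|\nabla X_{t,s}(x)|^m\Big)\dif x\leq C.
\end{equation}
If both pairs are subcritical, then moreover
\begin{equation}\label{B2}
\esssup_{x\in\mR^d}\mE\Big(\sup_{s\in[t,S]}|\nabla X_{t,s}(x)|^m\Big)\leq C.
\end{equation}
\item For every $s$ and $x$, the random variable $X_{t,s}(x)$ is Malliavin differentiable, and
$$
\sup_{x\in\mR^d}\mE\Big(\sup_{s\in[t,S]}\|DX_{t,s}(x)\|_\mH^m\Big)\leq C.
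$$
\item For $f\in C^1_b(\mR^d)$, $s>t$ and almost every $x$,
\begin{equation}\label{BEL}
\nabla\mE f(X_{t,s}(x))=\frac1{s-t}\mE\left(f(X_{t,s}(x))\int_t^s\big[\sigma_r^{-1}(X_{t,r}(x))\nabla X_{t,r}(x)\big]^\tr\dif W_r\right).
\end{equation}
\item Let $(b',\sigma')$ satisfy the same assumptions, with solution $X'$. Suppose that $b-b'=h+\div H$ in the sense of distributions, and let $(p_3,q_3)$ and $(p_4,q_4)$ be any subcritical pairs. Then
\begin{equation}\label{Stab}
\sup_{x\in\mR^d}\Big\|\sup_{s\in[t,S]}|X_{t,s}(x)-X'_{t,s}(x)|\Big\|_{L^m(\Omega)}
\leq C\Big(\|h\|_{\mL^{q_2}_{p_2}}+\|H\|_{\mL^{q_3}_{p_3}}+\|\sigma-\sigma'\|_{\mL^{q_4}_{p_4}}\Big).
\end{equation}
In particular, if $\sigma=\sigma'$, the left side is at most $C\|b-b'\|_{\mL^{q_2}_{p_2}}$.
\end{enumerate}
\end{theorem}

For each $s$ the derivatives in {\bf (B)} and {\bf (C)} are defined only up to null sets, so the suprema over $s$ there are understood as essential suprema of families of measurable functions.

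The only pair with $\frac dp+\frac2q\leq1$ that Theorem \ref{Main} omits is $(d,\infty)$. There the theorem is false, even for drifts that are small, continuous in time and divergence free.

\begin{theorem}\label{Non}
For every $d\geq2$ and $\delta_0>0$ there is a Borel vector field $b\in C([0,1];L^d(\mR^d))$, vanishing outside $(\frac12,1)\times B_1(0)$, with
$$
\div b=0,\qquad \sup_{s\in[0,1]}\|b_s\|_d\leq\delta_0,
$$
such that for every $x\in\mR^d$ the equation
\begin{equation}\label{Add}
X_s=x+\int_0^sb_r(X_r)\dif r+W_s,\quad s\in[0,1],
\end{equation}
has two solutions with different laws. Consequently pathwise uniqueness fails as well.
\end{theorem}

The change from \eqref{B2} to \eqref{B1} on the critical line is also unavoidable.

\begin{proposition}\label{Grad}
There is a drift $b$, belonging to $\mL^q_p(0,1)$ for every critical pair $(p,q)$, such that the solution of \eqref{Add} is smooth in $x\neq0$ and $\mE|\nabla X_1(x)|\to\infty$ as $x\to0$.
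\end{proposition}

\begin{remark}
For $d\geq2$, Theorem \ref{Main} contains \cite[Theorem 1.1]{Zh}. On the critical line, strong existence and weak differentiability are already known from the works cited above, in particular \cite{LZ}, which allow larger classes of coefficients. To our knowledge, what is new there is the unconditional uniqueness in the whole range, the bound \eqref{B1} with all moments and the supremum in time, and the estimates and formula in {\bf (C)}--{\bf (E)}. We do not use the earlier existence results, since \eqref{Stab} makes the smooth approximations a Cauchy sequence. We do not treat $d=1$ or the uniformly local norms of \cite{XXZZ}.
\end{remark}

\begin{remark}
The drift in Theorem \ref{Non} belongs to $\mL^q_p$ for all $p\leq d$ and all $q$. For $p>d$ and $\frac dp+\frac2q>1$, drifts without uniqueness in law are given in \cite[Remark 1.11]{GG}. Hence the admissible pairs are exactly those for which {\bf (A)} holds for all $b\in\mL^q_p$.

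The closest earlier result to Theorem \ref{Non} is due to L\"u and R\"ockner \cite{LR}. They obtained nonuniqueness for divergence free drifts in $\mL^q_p\cap C_tL^r_x$ with $\frac dp+\frac1q>1$ and $r<d$. The example of \cite{LZ} at $(d,\infty)$ is of a different kind: its norm is large, and its solution is unique in law. Theorem \ref{Non} shows that the restriction on the class of solutions in \cite[Theorem 1.1(a)]{RZ} and \cite[Theorem 1.2]{LZ} cannot be dropped.
\end{remark}

Let us describe the proofs and the ideas we borrow. For $p<q$, the mixed-norm Aleksandrov--Krylov estimates hold in the stronger norm $L^p_xL^q_t$ (see \cite[Chapter 1]{KrB}), and this is the source of the condition $p\geq d+1$. We prove an estimate in $L^q_tL^p_x$ for $\frac dp+\frac1q<1$ and an arbitrary integrable drift. To do so we adapt a discount rate to each level set of $s\mapsto\|f_s\|_p$, in the spirit of Hedberg's trick \cite{He}. The derivative bounds rest on energy estimates for the parabolic system solved by tensor moments. This idea comes from \cite{BFGM} and was used for multiplicative noise in \cite{LZ}. We apply it to general linear systems along the flow, including the derivative with respect to the coefficients.

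Theorem \ref{Non} is proved by convex integration for the Fokker--Planck equation, following the method of Modena and Sz\'ekelyhidi \cite{MSz}. Moving concentrated bumps appear in \cite{MS,BCK}, and intermittency in time in \cite{CL}. Positive solutions are combined with the superposition principle in \cite{BCD,LR}. The new difficulty is that at the critical scaling the diffusion error is not small compared with the flux carried by the drift. We overcome this by moving each bump much faster than the drift. The diffusion error then enters the $L^1$ norm of the defect only at second order; see \eqref{Key}.

The plan of the paper is as follows. Section 2 fixes notation and recalls known results. Section 3 treats the backward Kolmogorov equation. Section 4 contains the Krylov estimate and the proof of uniqueness in law. Section 5 gives a priori estimates for regular coefficients. Theorem \ref{Main} and Proposition \ref{Grad} are proved in Section 6, and Theorem \ref{Non} in Section 7.

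Repeated indices are summed, and the constant $C$ may change from line to line.

\section{Preliminaries}

We write $B_r=B_r(0)$ and $\|\cdot\|_p$ for the norm of $L^p(\mR^d)$. We fix a smooth probability density $\zeta$ supported in $B_1$ and put $\zeta_n(x)=n^d\zeta(nx)$. Convolutions act on the space variable only. Let $\mW^{2,q}_p(t_0,t_1)$ be the Banach space of functions $u$ with $u,\nabla^2u,\p_su\in\mL^q_p(t_0,t_1)$ and $u_{t_1}=0$.

If $(p,q)$ is admissible and $(p,\bar q)$ is critical, then $2\leq\bar q<\infty$, and for every interval $I\subset[T,S]$,
\begin{equation}\label{Hol}
\|F\|_{\mL^{\bar q}_p(I)}\leq|I|^{\frac12(1-\frac dp-\frac2q)}\|F\|_{\mL^q_p(I)}.
\end{equation}
We may therefore assume that \emph{both pairs in \eqref{U} are critical}, and we do so except in the proof of \eqref{B2}. Since $q_1,q_2<\infty$, for each $\eps>0$ we can then divide $[T,S]$ into at most $C(\eps,U,q_1,q_2)$ intervals on which both norms in \eqref{U} are at most $\eps$.

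We use the weight $\rho(x)=(1+|x|^2)^{-d}$, which is integrable and satisfies $|\nabla\rho|\leq d\rho$. Our assumptions are translation invariant, so every estimate involving $\rho$ also holds for its translates.

\begin{lemma}\label{Form}
Let $(p,q)$ be critical and $\eps>0$. For $F\in L^p$ and vector-valued $V\in C^1_b$,
$$
\int F^2|V|^2\rho\,\dif x\leq\eps\int|\nabla V|^2\rho\,\dif x+C(d,p,\eps)(1+\|F\|_p^q)\int|V|^2\rho\,\dif x.
$$
\end{lemma}

\begin{proof}
Put $\phi=|V|\sqrt\rho$. Since $p>d\geq2$, the H\"older and Gagliardo--Nirenberg inequalities give
$$
\|F\phi\|_2^2\leq\|F\|_p^2\|\phi\|^2_{2p/(p-2)}\leq C\|F\|_p^2\|\nabla\phi\|_2^{2d/p}\|\phi\|_2^{4/q}.
$$
Now use Young's inequality and $|\nabla\phi|\leq(|\nabla V|+d|V|)\sqrt\rho$.
\end{proof}

We shall need three known results.

\begin{lemma}\label{Known}
\begin{enumerate}[(i)]
\item {\rm(Krylov \cite{Kr86}; see also \cite[Section 1.1]{KrB}.)} Let $\dif Y_s=\beta_s\dif s+\Sigma_s\dif W_s$ on $[t,S]$, where $\beta,\Sigma$ are progressively measurable and $K^{-1}|\xi|\leq|\Sigma_s^\tr\xi|\leq K|\xi|$. If $\tau\in[t,S]$ is a stopping time with $\int_t^\tau|\beta_s|\dif s\leq N$, then
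$$
\mE\int_t^\tau|f_s(Y_s)|\dif s\leq C(d,K,N)\|f\|_{\mL^{d+1}_{d+1}}.
$$
In particular, $(s,Y_s)$ spends no time in any given Lebesgue null set.
\item {\rm(Cherny \cite[Theorem 3.2]{Ch}.)} For given initial data, uniqueness in law and the existence of a strong solution imply pathwise uniqueness.
\item {\rm(Trevisan \cite[Theorem 2.5]{Tr}.)} Let $(\nu_s)_{s\in[t,S]}$ be a weakly continuous curve of probability measures and $\beta$ a Borel vector field. Suppose that $\int_t^S\!\int|\beta_s|\dif\nu_s\dif s<\infty$ and that $\p_s\nu=\frac12\Delta\nu-\div(\beta\nu)$ in distributions. Then $\dif X_s=\beta_s(X_s)\dif s+\dif W_s$ has a solution with marginals $\nu_s$.
\end{enumerate}
\end{lemma}

\section{A study of the PDE $\p_su+L^\sigma_su-\lambda u+f=0$}

In Sections 3--5 we assume {\bf (H$_K$)} and \eqref{U}. In these sections $\sigma$ may be a $d\times d_1$ matrix with $d\leq d_1\leq2d$, and $W$ is then $d_1$-dimensional. Put $a=\sigma\sigma^\tr$ and $L^\sigma_s=\frac12a^{ij}_s\p_i\p_j$. We start from a special case of a theorem of Dong and Kim \cite[Theorem 6.3]{DK}.

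\begin{theorem}\label{DK}
For $p,q\in(1,\infty)$ there are constants $\gamma_0,\lambda_0,C>0$, depending only on $d,K,p,q$, with the following property. Let $a$ be a symmetric Borel matrix field on $\mR^{d+1}$ with eigenvalues in $[K^{-2},K^2]$. Suppose that on each cylinder $(\tau,\tau+r^2)\times B_r(z)$ with $r\leq1$, the mean of $|a_s(x)-\bar a_s|$ is at most $\gamma_0$, where $\bar a_s$ is the mean of $a_s$ over $B_r(z)$. Then for $\lambda\geq\lambda_0$ and all $u$ with $u,\nabla^2u,\p_su\in\mL^q_p(\mR)$,
$$
\lambda\|u\|_{\mL^q_p}+\|\nabla^2u\|_{\mL^q_p}+\|\p_su\|_{\mL^q_p}\leq C\|\p_su+\tfrac12a^{ij}\p_i\p_ju-\lambda u\|_{\mL^q_p}.
$$
\end{theorem}

\begin{lemma}\label{PDE1}
Let $\mathcal E\subset(1,\infty)^2$ be finite. There are $\eps_0,C>0$, depending only on $d,K,p_1$ and $\mathcal E$, with the following property. Suppose that $\|\nabla\sigma\|_{\mL^{q_1}_{p_1}(t_0,t_1)}\leq\eps_0$, $\lambda\geq0$, and $f\in\mL^q_p(t_0,t_1)$ for all $(p,q)\in\mathcal E$. Then there is a solution $u$ of
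$$
\p_su+L^\sigma_su-\lambda u+f=0,\quad u_{t_1}=0,
$$
which depends linearly on $f$ and satisfies $\|u\|_{\mW^{2,q}_p(t_0,t_1)}\leq C\|f\|_{\mL^q_p(t_0,t_1)}$ for every $(p,q)\in\mathcal E$.
\end{lemma}

\begin{proof}
Put $a=\mI$ and $f=0$ for $s\notin[t_0,t_1]$. By the Poincar\'e and H\"older inequalities, the mean oscillation in Theorem \ref{DK} is at most $Cr^{1-d/p_1-2/q_1}\eps_0=C\eps_0$. The same holds for $\theta a+(1-\theta)\mI$ with $\theta\in[0,1]$. Choose $\eps_0$ so that Theorem \ref{DK} applies for every pair in $\mathcal E$.

For large $\lambda$ we use the method of continuity, starting from the heat equation \cite{Kr01}. We run it in the intersection of the spaces corresponding to $\mathcal E$, restricted to functions that vanish for $s>t_1$. This gives the result for all $\lambda\geq\lambda_1$, with some $\lambda_1\geq1$. Multiplication by $\e^{(\lambda_1-\lambda)(t_1-s)}$ gives it for $\lambda<\lambda_1$.
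\end{proof}

For $u\in\mW^{2,q}_p(t_0,t_1)$ put $G=-(\p_s+\Delta-\lambda)u$. Duhamel's formula and the heat kernel bounds give, for $j=0,1$ and $p'\in[p,\infty]$,
\begin{equation}\label{Heat}
\|\nabla^ju_s\|_{p'}\leq C\int_s^{t_1}\e^{-\lambda(r-s)}(r-s)^{-\frac j2-\frac d2(\frac1p-\frac1{p'})}\|G_r\|_p\dif r.
\end{equation}
For the solution in Lemma \ref{PDE1} we have $G=f+(L^\sigma-\Delta)u$. Hence $\|G\|_{\mL^q_p}\leq C\|f\|_{\mL^q_p}$, with $C$ independent of $\lambda$.

\begin{lemma}\label{PDE2}
Let $p\in(d,p_2)$ and $q\in(1,q_2)$. For all $u\in\mW^{2,q}_p(t_0,t_1)$,
\begin{equation}\label{bgrad}
\|b\cdot\nabla u\|_{\mL^q_p(t_0,t_1)}\leq C\|b\|_{\mL^{q_2}_{p_2}(t_0,t_1)}\|u\|_{\mW^{2,q}_p(t_0,t_1)}.
\end{equation}
If both norms in \eqref{U} are small enough on $[t_0,t_1]$, then for each $f\in\mL^q_p(t_0,t_1)$ there is $u\in\mW^{2,q}_p(t_0,t_1)$ with $\p_su+L^\sigma_su+b\cdot\nabla u+f=0$.
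\end{lemma}

\begin{proof}
Let $\frac1{p'}=\frac1p-\frac1{p_2}$ and $\frac1{q'}=\frac1q-\frac1{q_2}$. For $j=1$ and $\lambda=0$, the kernel in \eqref{Heat} is $(r-s)^{-1+1/q_2}$. The Hardy--Littlewood--Sobolev inequality in time gives $\|\nabla u\|_{\mL^{q'}_{p'}}\leq C\|G\|_{\mL^q_p}$, and \eqref{bgrad} follows from H\"older's inequality. Solvability follows from \eqref{bgrad}, Lemma \ref{PDE1} and a Neumann series.
\end{proof}

\section{Krylov type estimates and uniqueness in law}

In the next theorem the drift is an arbitrary integrable process.

\begin{theorem}\label{Kry}
Let $\dif Y_s=\beta_s\dif s+\sigma_s(Y_s)\dif W_s$ on $[t,S]$, with any initial law, where $\beta$ is progressively measurable and $\int_t^S|\beta_s|\dif s<\infty$ almost surely. Let $p,q\in(1,\infty]$ satisfy $\frac dp+\frac1q<1$. Then for every stopping time $\tau\in[t,S]$ and every Borel $f\geq0$,
$$
\mE\int_t^\tau f_s(Y_s)\dif s\leq C\Big(1+\mE\int_t^\tau|\beta_s|\dif s\Big)\|f\|_{\mL^q_p},
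$$
where $C=C(d,K,U,p_1,p,q)$.
\end{theorem}

\begin{proof}
The case $p=\infty$ is immediate from the last assertion of Lemma \ref{Known}(i). Let $p<\infty$. After lowering $q$ we may assume $q<\infty$. Choose $r<\infty$ so large that
$$
\tfrac dp+\tfrac2r<1,\qquad\kappa:=1-\tfrac dp-\tfrac1r>\tfrac1q.
$$
Let $r^*=r/(r-1)$ and $\mathcal E=\{(p,r),(p,r^*),(d+1,d+1)\}$. We divide $[t,S]$ into boundedly many intervals $[t_0,t_1]$ and use the stopping time $(\tau\vee t_0)\wedge t_1$ on each. In this way we may assume that Lemma \ref{PDE1} applies on $[t,S]$. By stopping and monotone convergence, we may also assume that $\int_t^\tau|\beta_s|\dif s$ is bounded and that $f$ is bounded with compact support. Put $\mathsf B=\mE\int_t^\tau|\beta_s|\dif s$.

\medskip\noindent{\bf (1)} Suppose first that $\|f_s\|_p\leq1_I(s)$ for a Borel set $I\subset[t,S]$ with $|I|>0$. Let $u$ be given by Lemma \ref{PDE1} with
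$$
\lambda=|I|^{-2}\geq1.
$$
Then $\|G\|_{\mL^r_p}\leq C|I|^{1/r}$ and $\|G\|_{\mL^1_p}\leq\|G\|_{\mL^{r^*}_p}\leq C|I|^{1-1/r}$. We use \eqref{Heat} with $p'=\infty$. H\"older's inequality in time gives
$$
\sup_s\big(\|u_s\|_\infty+\|\nabla u_s\|_\infty\big)\leq C\lambda^{-\frac12(1-\frac dp)+\frac1r}|I|^{\frac1r}=C|I|^\kappa.
$$
Fubini's theorem gives
$$
\lambda\int_t^S\|u_s\|_\infty\dif s\leq C\lambda^{\frac d{2p}}\|G\|_{\mL^1_p}\leq C|I|^\kappa.
$$
The function $u^n=u*\zeta_n$ obeys the same bounds. Put $f^n=-(\p_s+L^\sigma-\lambda)u^n$. By It\^o's formula,
$$
\mE\int_t^\tau f^n_s(Y_s)\dif s=\mE\big[u^n_t(Y_t)-u^n_\tau(Y_\tau)\big]+\mE\int_t^\tau\big(\lambda u^n_s+\beta_s\cdot\nabla u^n_s\big)(Y_s)\dif s\leq C(1+\mathsf B)|I|^\kappa.
$$
Since $f^n\to f$ in $\mL^{d+1}_{d+1}$, Lemma \ref{Known}(i) gives the same bound for $f$.

\medskip\noindent{\bf (2)} In general, assume $\|f\|_{\mL^q_p}=1$. Let $I_0=\{s:\|f_s\|_p\leq1\}$ and $I_k=\{s:2^{k-1}<\|f_s\|_p\leq2^k\}$ for $k\geq1$. Then $|I_k|\leq2^{-(k-1)q}$. Applying step (1) to each $2^{-k}1_{I_k}f$, we get
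$$
\mE\int_t^\tau f_s(Y_s)\dif s\leq C(1+\mathsf B)\sum_{k\geq0}2^k2^{-(k-1)q\kappa}.
$$
The series converges because $q\kappa>1$.
\end{proof}

\begin{corollary}\label{Kry2}
Every solution $X$ of \eqref{SDE} satisfies $\mE\sup_s|X_s-x|\leq C$. Moreover, for Borel $f\geq0$ and $\frac dp+\frac1q<1$,
\begin{equation}\label{K1}
\mE\int_t^Sf_s(X_s)\dif s\leq C\|f\|_{\mL^q_p}.
\end{equation}
If $x=0$, then also
\begin{equation}\label{K2}
\mE\int_t^Sf_s(X_s)\dif s\leq C\sup_s\Big(\int f_s^{4d}\rho\,\dif y\Big)^{\frac1{4d}}.
\end{equation}
\end{corollary}

\begin{proof}
Since $\frac d{p_2}+\frac1{q_2}=1-\frac1{q_2}<1$, Theorem \ref{Kry} applies to $f=|b|$. Divide $[t,S]$ into boundedly many intervals $[t_0,t_1]$ on which $C\|b\|_{\mL^{q_2}_{p_2}(t_0,t_1)}\leq\frac12$, with $C$ the constant of that theorem. Let $\tau$ be the minimum of $t_1$ and the first time at which $\int_{t_0}^\cdot|b_s(X_s)|\dif s$ reaches $N$. The number $\mathsf B=\mE\int_{t_0}^\tau|b_s(X_s)|\dif s$ is finite and satisfies $\mathsf B\leq\frac12(1+\mathsf B)$, so $\mathsf B\leq1$.

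Letting $N\to\infty$ and summing over the intervals, we obtain $\mE\int_t^S|b_s(X_s)|\dif s\leq C$. This gives the moment bound, and Theorem \ref{Kry} gives \eqref{K1}. Finally, by the Cauchy--Schwarz inequality, the square of the left side of \eqref{K2} is at most
$$
\mE\int_t^S(f_s^2\rho^{\frac1{2d}})(X_s)\dif s\cdot\mE\int_t^S(1+|X_s|^2)^{\frac12}\dif s.
$$
Apply \eqref{K1} with $(p,q)=(2d,\infty)$ to the first factor.
\end{proof}

\begin{theorem}\label{Law}
For given $(t,x)$, all solutions of \eqref{SDE} have the same law.
\end{theorem}

\begin{proof}
Choose $p\in(d,p_2)$ and $q\in(1,q_2)$ with $\frac dp+\frac1q<1$. Divide $[t,S]$ into finitely many intervals on which Lemma \ref{PDE2} applies, and let $[t_0,t_1]$ be one of them. For $f\in C_c^\infty(\mR^{d+1})$ let $u$ be the solution given by that lemma. Since $\frac d{2p}+\frac1q<1$, Duhamel's formula and \eqref{Heat} show that $u$ is bounded and continuous in $x$.

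Put $u^n=u*\zeta_n$ and $f^n=-(\p_s+L^\sigma+b\cdot\nabla)u^n$. By \eqref{bgrad}, $f^n\to f$ in $\mL^q_p(t_0,t_1)$. Let $X$ be any solution. We apply It\^o's formula to $u^n$ and pass to the limit using \eqref{K1}. This gives
$$
\mE\Big(\int_s^{t_1}f_r(X_r)\dif r\Big|\sF_s\Big)=u_s(X_s),\quad s\in[t_0,t_1].
$$
Let $s<s'\leq t_1$ and $\varphi\in C_c^\infty(\mR^d)$. Take $f_r(y)=g_k(r)\varphi(y)$, where $g_k$ is a smooth probability density supported in $(s'-\frac1k,s')$, and call the corresponding solution $u^{(k)}$. By continuity of paths,
$$
\mE(\varphi(X_{s'})|\sF_s)=\lim_{k\to\infty}u^{(k)}_s(X_s)\quad\text{in }L^1(\Omega).
$$
The functions $u^{(k)}$ do not depend on $X$. By induction on the number of times, all finite dimensional distributions of $X$ are determined.
\end{proof}

\section{SDEs with regular coefficients}

We call the pair $(b,\sigma)$ \emph{regular} if it is smooth in $x$ and, for all $j\geq0$,
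$$
\int_T^S\|\nabla^jb_s\|_\infty\dif s+\sup_s\|\nabla^j\sigma_s\|_\infty<\infty.
$$
In this section $(b,\sigma)$ is regular, so the classical theory of smooth stochastic flows applies (see \cite{Ku,Nu}). None of the constants will depend on these bounds.

\subsection{Linear systems along the flow}
Let $A$ and $\Gamma^1,\dots,\Gamma^{d_1}$ be $N\times N$ matrix fields, with $(A,\Gamma)$ regular in the same sense. Let $\Phi_{t,s}(x)$ solve
\begin{equation}\label{Lin}
\dif\Phi_{t,s}=A_s(X_{t,s}(x))\Phi_{t,s}\dif s+\Gamma^k_s(X_{t,s}(x))\Phi_{t,s}\dif W^k_s,\quad\Phi_{t,t}=\mI.
\end{equation}

\begin{lemma}\label{LinLem}
Suppose that $A=A^0+\sum_{l=1}^d\p_lA^l$ in distributions, and that
\begin{equation}\label{Dom}
|A^0|^{1/2}+\sum_{l=1}^d|A^l|+\sum_k|\Gamma^k|\leq F:=F^1+\dots+F^n,\qquad\|F^i\|_{\mL^{\bar q_i}_{\bar p_i}}\leq M,
\end{equation}
where $F^i\geq0$ and the pairs $(\bar p_i,\bar q_i)$ are critical. Then for every $m\geq1$,
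$$
\sup_{t\in[T,S]}\int\mE\Big(\sup_{s\in[t,S]}|\Phi_{t,s}(x)|^m\Big)\rho(x)\dif x\leq C,
$$
where $C$ depends only on $d,K,U,N,M,n,m$ and the exponents.
\end{lemma}

\begin{proof}
{\bf (1)} Fix $s$ and put $V_t(x)=\mE\Phi_{t,s}(x)$. This function is smooth in $x$ with bounded derivatives. It solves the backward Kolmogorov equation associated with the pair $(X,\Phi)$, namely
$$
\p_tV+L^\sigma_tV+b^i\p_iV+\sigma^{ik}(\p_iV)\Gamma^k+VA=0,\quad V_s=\mI.
$$
Take the scalar product with $\rho V$. Integrate by parts once in the term $L^\sigma_tV$ and once in the terms $V\p_lA^l$. With $g=1+|b|+|\nabla\sigma|+F$, we get
\begin{align*}
-\frac{\dif}{\dif t}\int|V|^2\rho
&\leq-K^{-2}\int|\nabla V|^2\rho+C\int\big(g|V||\nabla V|+g^2|V|^2\big)\rho\\
&\leq-\tfrac12K^{-2}\int|\nabla V|^2\rho+C\int g^2|V|^2\rho.
\end{align*}
Apply Lemma \ref{Form} to each nonconstant summand of $g$. The right side is then at most $c(t)\int|V|^2\rho$, with $\int_T^Sc(t)\dif t\leq C$. By Gronwall's inequality,
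\begin{equation}\label{En}
\int|\mE\Phi_{t,s}(x)|^2\rho(x)\dif x\leq C.
\end{equation}

\noindent{\bf (2)} Let $m$ be an even integer. By It\^o's formula, $\Phi^{\otimes m}$ solves a system of the form \eqref{Lin} with coefficients
$$
\sum_{i}A_{(i)}+\sum_{i<j}\sum_k\Gamma^k_{(i)}\Gamma^k_{(j)}\quad\text{and}\quad\sum_i\Gamma^k_{(i)},
$$
where the subscript $(i)$ denotes action on the $i$-th tensor factor. These coefficients satisfy \eqref{Dom} with $CF$ in place of $F$. Since $|\Phi|^m$ is a sum of entries of $\Phi^{\otimes m}$, estimate \eqref{En} for this larger system gives
\begin{equation}\label{Mom}
\int\mE|\Phi_{t,s}(x)|^m\rho(x)\dif x\leq C.
\end{equation}

\noindent{\bf (3)} To bring the supremum inside, introduce the clock
$$
\vartheta(s)=s+\sum_i\int_T^s\|F^i_r\|_{\bar p_i}^{\bar q_i}\dif r,\qquad\kappa=\min_i1/\bar q_i>0.
$$
Fix $t\leq s_1<s_2\leq S$ and put $\eps=(\vartheta(s_2)-\vartheta(s_1))^\kappa$. Then $\|F^i\|_{\mL^{\bar q_i}_{\bar p_i}(s_1,s_2)}\leq C\eps$. The block matrix
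$$
\begin{pmatrix}\Phi_{t,s}&0\\ \eps^{-1}(\Phi_{t,s\wedge s_2}-\Phi_{t,s\wedge s_1})&\mI\end{pmatrix}
\quad\text{solves \eqref{Lin} with $A$ replaced by}\quad
\begin{pmatrix}A&0\\ \eps^{-1}1_{[s_1,s_2]}A&0\end{pmatrix},
$$
and with each $\Gamma^k$ modified in the same way. This system satisfies \eqref{Dom} with the functions $(1+\eps^{-1}1_{[s_1,s_2]})F^i$, whose norms are at most $C$. Hence \eqref{Mom} yields
$$
\int\mE|\Phi_{t,s_2}-\Phi_{t,s_1}|^m\rho\,\dif x\leq C(\vartheta(s_2)-\vartheta(s_1))^{\kappa m}.
$$
For even $m>1/\kappa$ we conclude by Kolmogorov's continuity criterion, applied in the time variable $\vartheta$ on the finite measure space $(\mR^d\times\Omega,\rho\,\dif x\otimes P)$. The other values of $m$ follow by H\"older's inequality.
\end{proof}

\begin{corollary}\label{Der}
For regular coefficients, the estimate \eqref{B1} and the estimate in {\bf (C)} hold.
\end{corollary}

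\begin{proof}
The Jacobian $\nabla X$ solves \eqref{Lin} with $A=\nabla b$ and $\Gamma^k=\nabla\sigma^{\cdot k}$. Thus \eqref{Dom} holds with $A^0=0$ and $F=C(|b|+|\nabla\sigma|)$, and Lemma \ref{LinLem} gives \eqref{B1}.

Put $G_r(y)=\mE\sup_{s\in[r,S]}|\nabla X_{r,s}(y)|^m$. By Jensen's inequality and Lemma \ref{LinLem} with exponent $4dm$, we have $\sup_r\int G_r^{4d}\rho\leq C$. By translation, take $x=0$. For $r\in[t,s]$,
$$
D_rX_{t,s}=(\nabla X_{r,s})(X_{t,r})\,\sigma_r(X_{t,r}).
$$
The independence of $X_{r,\cdot}$ and $X_{t,r}$, together with \eqref{K2}, now gives
$$
\mE\sup_s\|DX_{t,s}\|_\mH^m\leq C\,\mE\int_t^SG_r(X_{t,r})\dif r\leq C.\qedhere
$$
\end{proof}

\subsection{Stability}

\begin{lemma}\label{StabLem}
If $(b,\sigma)$ and $(b',\sigma')$ are regular and $d_1=d$, then \eqref{Stab} holds.
\end{lemma}

\begin{proof}
Let $\mathsf d$ be the sum of the three norms in \eqref{Stab}. We may assume that $0<\mathsf d<\infty$, that $x=0$, and that $m$ is large.

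\medskip\noindent{\bf (1)} Convex combinations of $\sigma$ and $\sigma'$ may be degenerate, so we interpolate with the help of a second noise. For $\theta\in[0,\frac\pi2]$ put
$$
b^\theta=b\cos^2\theta+b'\sin^2\theta,\qquad
\sigma^\theta=\big(\sigma\cos^2\theta+\sigma'\sin^2\theta,\ (\sigma-\sigma')\sin\theta\cos\theta\big)\in\mR^{d\times2d}.
$$
A direct computation gives $\sigma^\theta(\sigma^\theta)^\tr=\sigma\sigma^\tr\cos^2\theta+\sigma'(\sigma')^\tr\sin^2\theta$. Hence $(b^\theta,\sigma^\theta)$ is regular and satisfies {\bf (H$_K$)} and \eqref{U}, with $2U$ in place of $U$. Also,
$$
\p_\theta b^\theta=-(h+\div H)\sin2\theta,\qquad|\p_\theta\sigma^\theta|=|\sigma-\sigma'|.
$$
Let $X^\theta$ be the corresponding solution driven by $\bar W=(W,\tilde W)$, where $\tilde W$ is an independent Brownian motion. Then $X^0=X$ and $X^{\pi/2}=X'$. The derivative $Z=\p_\theta X^\theta$ solves
\begin{equation}\label{Z}
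\dif Z=(\nabla b^\theta Z+\p_\theta b^\theta)\dif s+(\nabla\sigma^{\theta,\cdot k}Z+\p_\theta\sigma^{\theta,\cdot k})\dif\bar W^k,\quad Z_t=0,
\end{equation}
with all coefficients evaluated at $(s,X^\theta_{t,s})$. It suffices to prove $\|\sup_s|Z_s|\|_{L^m(\Omega)}\leq C\mathsf d$ uniformly in $\theta$.

\medskip\noindent{\bf (2)} For $j\geq1$ let $\ell_j=2^{-j}(S-t)$ and $I_j=(t+\ell_j,t+2\ell_j]$. Let $Z^j$ solve \eqref{Z} with the two source terms multiplied by $1_{I_j}$. By linearity and regularity, $Z=\sum_jZ^j$.

The pairs $(2p_2,2q_2)$, $(p_3,q_3)$ and $(p_4,q_4)$ are subcritical. By \eqref{Hol} there is $\kappa>0$, depending only on $d$ and the exponents, such that for $\eps_j=\ell_j^\kappa\mathsf d$ each of the functions
$$
(\eps_j^{-1}1_{I_j}|h|)^{1/2},\qquad\eps_j^{-1}1_{I_j}|H|,\qquad\eps_j^{-1}1_{I_j}|\sigma-\sigma'|
$$
has norm at most $1$ in a critical space. The vector $(\eps_j^{-1}Z^j,1)\in\mR^{d+1}$ solves the homogeneous linear equation with coefficients
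$$
A=\begin{pmatrix}\nabla b^\theta&\eps_j^{-1}1_{I_j}\p_\theta b^\theta\\0&0\end{pmatrix},\qquad
\Gamma^k=\begin{pmatrix}\nabla\sigma^{\theta,\cdot k}&\eps_j^{-1}1_{I_j}\p_\theta\sigma^{\theta,\cdot k}\\0&0\end{pmatrix}.
$$
These satisfy \eqref{Dom} uniformly in $j$ and $\theta$. Let $\Phi^j$ be the solution of the corresponding system \eqref{Lin}, and put $G^j_r(y)=\mE\sup_{s\in[r,S]}|\Phi^j_{r,s}(y)|^m$. Lemma \ref{LinLem} gives $\sup_r\int(G^j_r)^{4d}\rho\leq C$.

Since $Z^j$ vanishes on $[t,t+\ell_j]$, the Markov property gives
$$
\mE\sup_s|Z^j_s|^m\leq\eps_j^m\,\mE G^j_r(X^\theta_{t,r})\quad\text{for every }r\in[t,t+\ell_j].
$$
Averaging over $r$ and using \eqref{K2}, we obtain $\mE\sup_s|Z^j_s|^m\leq C\eps_j^m\ell_j^{-1}$. Therefore, for $m>1/\kappa$,
$$
\Big\|\sup_s|Z_s|\Big\|_{L^m(\Omega)}\leq C\mathsf d\sum_{j\geq1}\ell_j^{\kappa-1/m}\leq C\mathsf d.\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{Main} and Proposition \ref{Grad}}

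\begin{proof}[Proof of Theorem \ref{Main}]
{\bf (1)} \emph{Approximation.} By Morrey's inequality,
$$
\|\sigma_s*\zeta_n-\sigma_s\|_\infty\leq Cn^{-(1-d/p_1)}\|\nabla\sigma_s\|_{p_1}.
$$
Let $\mathcal T_n$ be the set of times at which the right side is at most $1/(2K)$. Using a time cutoff as in \cite{LZ}, we put
$$
b^n=b*\zeta_n,\qquad\sigma^n=1_{\mathcal T_n}\,\sigma*\zeta_n+1_{\mathcal T_n^c}\,\mI.
$$
These coefficients are regular and satisfy {\bf (H$_{2K}$)} and \eqref{U}. By dominated convergence, $\|\sigma^n-\sigma\|_{\mL^4_\infty}\to0$. Let $X^n$ be the corresponding flow.

For $n<n'$ we have $\zeta_n-\zeta_{n'}=\div k$, where
$$
k(y)=-\int_{1/n'}^{1/n}\eps^{-d}\,\frac y\eps\,\zeta\Big(\frac y\eps\Big)\dif\eps.
$$
With $\alpha=1-d/p_2>0$, Young's inequality gives $\|b_s*k\|_\infty\leq Cn^{-\alpha}\|b_s\|_{p_2}$. We write $b^n-b^{n'}=h+\div H$ as follows. At times when $\|b_s\|_{p_2}\leq n^{\alpha/2}$, take $h=0$ and $H=b*k$. At all other times, take $h=b^n-b^{n'}$ and $H=0$. Then $\|H\|_{\mL^4_\infty}\leq Cn^{-\alpha/2}$. Since $q_2<\infty$, also $\|h\|_{\mL^{q_2}_{p_2}}\to0$ as $n\to\infty$, uniformly in $n'$.

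The pair $(\infty,4)$ is subcritical. Lemma \ref{StabLem} therefore gives continuous processes $X_{t,\cdot}(x)$, adapted to the increments of $W$, such that for all $m$,
\begin{equation}\label{Conv}
\lim_{n\to\infty}\sup_x\mE\sup_s|X^n_{t,s}(x)-X_{t,s}(x)|^m=0.
\end{equation}

\noindent{\bf (2)} \emph{Proof of {\bf (A)}.} Fix $x$. The moment bound in Corollary \ref{Kry2} holds uniformly for $X^n$ and passes to $X$. So does \eqref{K1} for finite $p,q$, first for continuous $f$ and then for Borel $f$. We claim that
$$
\lim_{j\to\infty}\ \sup_{Y\in\{X,X^1,X^2,\dots\}}\mE\int_t^S\big(|b^j_s-b_s|+|\sigma^j_s-\sigma_s|^2\big)(Y_s)\dif s=0.
$$
For $\sigma$ this follows from $\|\sigma^j-\sigma\|_{\mL^4_\infty}\to0$. For $b$ it follows from \eqref{K1} if $p_2<\infty$. If $p_2=\infty$, then $1_{B_R}(b^j-b)\to0$ in $\mL^2_{4d}$, so \eqref{K1} handles the part inside $B_R$. The part outside $B_R$ is at most $2U\,P(\sup_s|Y_s|\geq R)$, which is uniformly small for large $R$. This proves the claim.

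For fixed $j$, the functions $b^j_s$ and $\sigma^j_s$ are Lipschitz in $x$. The claim and \eqref{Conv} thus imply
\begin{equation}\label{Conv2}
\lim_{n\to\infty}\mE\int_t^S\big(|b^n_s(X^n_{t,s})-b_s(X_{t,s})|+|\sigma^n_s(X^n_{t,s})-\sigma_s(X_{t,s})|^2\big)\dif s=0.
\end{equation}
Hence $X$ is a strong solution. Uniqueness follows from Theorem \ref{Law} and Lemma \ref{Known}(ii).

By Corollary \ref{Der}, Morrey's inequality and \eqref{Conv}, for $m>2d$ and $|x-y|\leq1$,
$$
\mE\sup_s|X_{t,s}(x)-X_{t,s}(y)|^m\leq C|x-y|^{m-d}.
$$
Kolmogorov's criterion for $C([t,S];\mR^d)$-valued fields gives the jointly continuous version.

\medskip\noindent{\bf (3)} \emph{Proof of \eqref{B1} and {\bf (C)}.} By Corollary \ref{Der}, $\nabla X^n_{t,s}$ is bounded in $L^m(B_1(z)\times\Omega)$. By \eqref{Conv}, each weak limit point is the distributional gradient of $X_{t,s}$. Likewise, $X_{t,s}(x)$ is Malliavin differentiable, and $DX^n_{t,s}(x)$ converges weakly to $DX_{t,s}(x)$ in $L^m(\Omega;\mH)$; see \cite[Lemma 1.2.3]{Nu}. By weak lower semicontinuity, the bounds of Corollary \ref{Der} hold for $X$ when $s$ ranges over any finite set. Monotone convergence gives the full suprema.

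\medskip\noindent{\bf (4)} \emph{Proof of {\bf (D)}.} Formula \eqref{BEL} holds for $X^n$ by \cite{EL}. We integrate it against a test function supported in a ball $B$. By step (3), $\nabla X^n$ converges weakly to $\nabla X$ in the closed subspace of progressively measurable elements of $L^2(B\times[t,s]\times\Omega)$. By \eqref{Conv2}, $(\sigma^n)^{-1}(X^n)\to\sigma^{-1}(X)$ boundedly and in measure. So the stochastic integrands converge weakly in $L^2$, and by It\^o's isometry the stochastic integrals converge weakly in $L^2(B\times\Omega)$. Since $f(X^n_{t,s})\to f(X_{t,s})$ strongly in that space, \eqref{BEL} follows.

\medskip\noindent{\bf (5)} \emph{Proof of {\bf (E)}.} Approximate both equations as in step (1), using the intersection of their two sets $\mathcal T_n$. Steps (1) and (2) are unaffected by this change. We have
$$
b^n-(b')^n=h*\zeta_n+\div(H*\zeta_n),\qquad|\sigma^n-(\sigma')^n|\leq|\sigma-\sigma'|*\zeta_n.
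$$
Apply Lemma \ref{StabLem} and let $n\to\infty$.

\medskip\noindent{\bf (6)} \emph{Proof of \eqref{B2}.} Now let the pairs in \eqref{U} be subcritical. The process $X_{t,s}(x+y)-y$ starts from $x$ and solves the equation with coefficients $b(\cdot+y)$ and $\sigma(\cdot+y)$. We have
$$
b(\cdot+y)-b=\p_l\Big(y^l\int_0^1b(\cdot+\theta y)\dif\theta\Big),\qquad\|\sigma(\cdot+y)-\sigma\|_{\mL^{q_1}_{p_1}}\leq U|y|.
$$
Apply {\bf (E)} with $h=0$, $(p_3,q_3)=(p_2,q_2)$ and $(p_4,q_4)=(p_1,q_1)$. This gives
$$
\mE\sup_s|X_{t,s}(x+y)-X_{t,s}(x)|^m\leq C|y|^m.
$$
For each $s$, the difference quotients converge almost surely to the weak derivatives in $L^m_{\rm loc}(\mR^d)$. By Fatou's lemma, the mean of $\mE\sup_s|\nabla X_{t,s}|^m$ over any ball is at most $C$. This proves \eqref{B2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Grad}]
Let $\Psi(y)=y\zeta(y)$ and, with a small constant $\gamma_0>0$,
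$$
b_s(x)=\gamma(s)s^{-1/2}\Psi(x/\sqrt s),\qquad\gamma(s)=\gamma_0/\log(\e/s).
$$
For a critical pair, $\|b_s\|_p^q=C\gamma(s)^q/s$, which is integrable because $q\geq2$. Moreover,
\begin{equation}\label{Close}
|X_s(x)-x-W_s|\leq2\gamma_0\|\Psi\|_\infty\sqrt s.
\end{equation}
Hence trajectories starting near a point $x\neq0$ avoid the support of $b$ for a short random time, after which $b$ is smooth. So $X_1$ is smooth away from $0$, and Liouville's formula gives
$$
\log\det\nabla X_1(x)=\int_0^1\frac{\gamma(s)}s(\div\Psi)\big(X_s(x)/\sqrt s\big)\dif s.
$$
By Gaussian integration by parts, $c:=\mE(\div\Psi)(W_1)=\mE(|W_1|^2\zeta(W_1))>0$. Since $\div\Psi$ is Lipschitz, \eqref{Close} shows that for small $\gamma_0$ and $\eta$,
$$
\mE(\div\Psi)(X_s(x)/\sqrt s)\geq c/2\quad\text{whenever }|x|\leq\eta\sqrt s.
$$
For the remaining times we use \eqref{Close} and Markov's inequality:
$$
\mE|(\div\Psi)(X_s(x)/\sqrt s)|\leq CP(|x+W_s|\leq C\sqrt s)\leq C\sqrt s/|x|.
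$$
By Jensen's inequality, for $0<|x|<\eta$,
$$
d\log\mE|\nabla X_1(x)|\geq\mE\log\det\nabla X_1(x)\geq\frac c2\int_{|x|^2/\eta^2}^1\frac{\gamma(s)}s\dif s-C.
$$
The right side tends to infinity as $x\to0$.
\end{proof}

\section{Proof of Theorem \ref{Non}}

Let $\cO=(\frac12,1)\times B_1$. In this section $\|\cdot\|_{L^1}$ denotes the norm of $L^1([0,1]\times\mR^d)$. A \emph{state} is a triple $(v,b,R)$ of functions on $[0,1]\times\mR^d$, all vanishing outside $\cO$, such that $v$ is continuous and real-valued, $b$ is a continuous divergence free vector field, $R$ is an integrable vector field, and
\begin{equation}\label{State}
\p_sv-\tfrac12\Delta v+\div\big(b(1+v)+R\big)=0
\end{equation}
in distributions. We shall remove the defect $R$ while keeping $1+v$ positive.

\begin{lemma}\label{Step}
There is $C_0=C_0(d)$ with the following property. For every state $(v,b,R)$, every $\kappa\in(0,\frac12]$ and every $\delta>0$, there is a state $(v+\theta,b+w,\tilde R)$ such that
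\begin{enumerate}[(i)]
\item $\theta\geq-\delta$ and $\sup_s\|\theta_s\|_1\leq\delta$;
\item $\sup_s\|w_s\|_d\leq C_0\sqrt\kappa$, and $w_s=0$ for $s$ outside a finite union of closed intervals of total length at most $\delta$;
\item $\|w(1+v+\theta)\|_{L^1}\leq\kappa\|R\|_{L^1}+\delta$;
\item $\|\tilde R\|_{L^1}\leq(1-\frac\kappa4)\|R\|_{L^1}+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose three small parameters $\eta,\tau,\ell$, in this order.

\medskip\noindent{\bf (1)} \emph{Profiles.} Fix a probability density $\psi$ that is the square of a function in $C_c^\infty(B_1)$. Then $\mathcal I:=\int_{\{\psi>0\}}|\nabla\psi|^2/\psi$ is finite and positive. Define $\eps>0$ by $\eps^2\mathcal I/4=\kappa$. For any unit vector $e$, the Cauchy--Schwarz inequality with respect to $\psi\,\dif x$ and the identity $\int\nabla\psi=0$ give
\begin{equation}\label{Key}
\int\Big|(1-\kappa)\psi e+\frac\eps2\nabla\psi\Big|\dif x\leq\Big((1-\kappa)^2+\frac{\eps^2}4\mathcal I\Big)^{1/2}=(1-\kappa+\kappa^2)^{1/2}\leq1-\frac\kappa4.
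\end{equation}
Take $g\in C_c^\infty(B_2)$ with $g(x)=x_2$ on $B_1$. Rotating the field $(\p_2g,-\p_1g,0,\dots,0)$, we obtain for each unit vector $e$ a divergence free field $\Psi_e\in C_c^\infty(B_2)$ that equals $e$ on $B_1$. Its norms do not depend on $e$.

\medskip\noindent{\bf (2)} \emph{Decomposition of the defect.} Given $\eta\in(0,1)$, we claim that there is a finite sum
$$
\bar R_s(x)=\sum_{j=1}^J\alpha_j1_{I_j}(s)F_j(x),\qquad F_j(x)=e_j\int_0^{r_j}\phi_j(x-\xi e_j)\dif\xi,
$$
such that
\begin{equation}\label{Dec}
\|R-\bar R\|_{L^1}\leq\eta,\qquad\sum_j\alpha_jr_j|I_j|\leq\|R\|_{L^1}+\eta.
\end{equation}
Here $\alpha_j,r_j>0$, $|e_j|=1$, and $I_j\subset[\frac12,1]$ is a dyadic interval. The function $\phi_j$ is a smooth probability density supported in a ball $B_{\eta r_j}(y_j)$. The closed $\eta r_j$-neighborhood of the segment $[y_j,y_j+r_je_j]$ lies in $B_1$.

To prove the claim, first approximate $R$ in $L^1$ by a finite sum of terms $1_I(s)f(x)e$, with $0\leq f\in C_c^\infty(B_1)$, whose supports overlap only in null sets. Next replace each $f$ by $r^{-1}\int_0^rf(\cdot-\xi e)\dif\xi$. This has the same integral as $f$ and is close to $f$ in $L^1$ for small $r$. Finally, use a smooth partition of unity to split $f$ into pieces supported in balls of radius $\eta r$, and normalize each piece.

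From now on, constants $C$ may depend on the state, on $\kappa$ and on this decomposition, but not on $\tau$ or $\ell$.

\medskip\noindent{\bf (3)} \emph{The perturbations.} Let $\tau$ be a negative power of $2$, so small that each $I_j$ is a union of dyadic intervals of length $\tau$. We call these intervals periods. Let $2\ell\leq\eta\min_jr_j$, and put
$$
\psi_\ell=\ell^{-d}\psi(\cdot/\ell),\qquad V=(\eps\ell)^{-1}.
$$
For each $j$ and each period $Q\subset I_j$, choose three consecutive closed intervals $Q',Q'',Q'''$ in the interior of $Q$, of lengths $\ell^2$, $r_j/V$ and $\ell^2$. Write $\hat Q$ for their union. There are at most $J/\tau$ pairs $(j,Q)$, and $|\hat Q|\leq C\ell$. So for $\ell$ small we can make the intervals $\hat Q$ of different pairs $(j,Q)$ disjoint, with total length at most $C\ell/\tau$.

Fix one pair, drop the index $j$, and put $M=\tau\alpha$. Let $z_s$ equal $y$ before $Q''$, move with velocity $Ve$ during $Q''$, and equal $y+re$ afterwards. We define a curve of probability densities $(\pi_s)_{s\in Q}$ as follows:
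\begin{itemize}
\item before $Q'$, it equals $\phi$;
\item on $Q'$, it interpolates linearly from $\phi$ to $\psi_\ell(\cdot-y)$;
\item on $Q''$, it equals $\psi_\ell(\cdot-z_s)$;
\item on $Q'''$, it interpolates linearly from $\psi_\ell(\cdot-y-re)$ to $\phi(\cdot-re)$;
\item after $Q'''$, it equals $\phi(\cdot-re)$.
\end{itemize}
Let $\bar\pi_s$ interpolate linearly from $\phi$ to $\phi(\cdot-re)$ over the whole of $Q$. Since $\div F=\phi-\phi(\cdot-re)$, we have $M\p_s\bar\pi=-\alpha\div F$.

If $f_0,f_1$ are probability densities supported in one ball of radius $\eta r$, then $f_0-f_1=\div Y$ for a field $Y$ supported in that ball with $\|Y\|_1\leq2\eta r$. Indeed, take independent $\xi_0,\xi_1$ with densities $f_0,f_1$, and define $Y$ by
$$
\int\varphi Y\dif x=\int_0^1\mE\big[(\xi_1-\xi_0)\varphi(\xi_0+\lambda(\xi_1-\xi_0))\big]\dif\lambda,\quad\varphi\in C_b(\mR^d).
$$
It follows that $\p_s\pi+\div\cJ=0$ on $Q$, where $\cJ$ vanishes outside $\hat Q$ and
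\begin{equation}\label{Flux}
\cJ_s=Ve\,\pi_s\ \text{ on }Q'',\qquad\int_{Q'\cup Q'''}\|\cJ_s\|_1\dif s\leq4\eta r.
\end{equation}
Let $\chi$ be a continuous function of time with $1_{Q''}\leq\chi\leq1_{\hat Q}$. Summing over all pairs $(j,Q)$, we define
$$
\theta_s=\sum M(\pi_s-\bar\pi_s)1_Q(s),\qquad
w_s(x)=\sum\kappa V\chi(s)\Psi_e\Big(\frac{x-z_s}\ell\Big).
$$
Both functions are continuous and vanish outside $\cO$; for $\theta$, note that $\pi=\bar\pi$ at the endpoints of $Q$. Moreover, $\div w=0$ and $\p_s\theta=\div(\bar R-\sum M\cJ)$. Therefore $(v+\theta,b+w,\tilde R)$ is a state, with
\begin{equation}\label{NewR}
\tilde R=R-\bar R+\sum M\cJ+\tfrac12\nabla\theta-b\theta-w(1+v+\theta).
\end{equation}

\noindent{\bf (4)} \emph{Estimates.} Since $\pi\geq0$, we have $\theta\geq-C\tau$. Also $\|\theta_s\|_1\leq C\tau$, and so $\|b\theta\|_{L^1}\leq C\tau$. At each time at most one term of $w$ is nonzero, so
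$$
\|w_s\|_d\leq\kappa V\ell\|\Psi_e\|_d=\frac\kappa\eps\|\Psi_e\|_d=:C_0\sqrt\kappa,\qquad\|w_s\|_1\leq C\ell^{d-1}\leq C\ell.
$$
Write $\theta=\theta^0+\theta^1$ with $\theta^1_s=\sum M\pi_s1_{\hat Q}(s)$. Then $\theta^0$ vanishes outside $\cO$, and $|\theta^0|+|\nabla\theta^0|\leq C\tau$. Hence
$$
\|\nabla\theta^0\|_{L^1}\leq C\tau,\qquad\|w(1+v+\theta^0)\|_{L^1}\leq C\ell.
$$
On the intervals $Q'$ and $Q'''$ we have $\|\nabla\theta^1_s\|_1+\|w_s\theta^1_s\|_1\leq C\tau/\ell$. Their total length is at most $C\ell^2/\tau$, so these two terms contribute at most $C\ell$ there.

On $Q''$ we have $w\theta^1=\kappa MVe\,\pi$. Since $\ell^{-1}=\eps V$,
$$
M\cJ+\tfrac12\nabla\theta^1-w\theta^1=MV\ell^{-d}\Big[(1-\kappa)\psi e+\frac\eps2\nabla\psi\Big]\Big(\frac{x-z_s}\ell\Big).
$$
Recall that $|Q''|=r/V$. The norm of $w\theta^1$ in $L^1(Q''\times\mR^d)$ is thus $\kappa Mr$. By \eqref{Key}, the norm of the last display in the same space is at most $(1-\frac\kappa4)Mr$.

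Finally, $\sum Mr=\sum_j\alpha_jr_j|I_j|$. Combining these bounds with \eqref{Dec}, \eqref{Flux} and \eqref{NewR}, we arrive at
\begin{align*}
\|w(1+v+\theta)\|_{L^1}&\leq\kappa(\|R\|_{L^1}+\eta)+C\ell,\\
\|\tilde R\|_{L^1}&\leq\eta+\big(1-\tfrac\kappa4+4\eta\big)(\|R\|_{L^1}+\eta)+C(\tau+\ell).
\end{align*}
Choosing $\eta$, then $\tau$, then $\ell$ small enough gives (i)--(iv).
\end{proof}

About $1/\kappa$ applications of Lemma \ref{Step} are needed to halve the defect, and each adds a drift of size $\sqrt\kappa$. We keep these drifts from accumulating by letting them act at different times.

\begin{lemma}\label{Block}
For every state $(v,b,R)$ and every $\delta>0$ there is a state $(v',b',R')$ with
\begin{gather*}
v'\geq v-\delta,\qquad\sup_s\|v'_s-v_s\|_1\leq\delta,\qquad\sup_s\|b'_s-b_s\|_d\leq\delta,\qquad\|R'\|_{L^1}\leq\delta,\\
\|b'(1+v')-b(1+v)\|_{L^1}\leq4\|R\|_{L^1}+\delta.
\end{gather*}
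\end{lemma}

\begin{proof}
Fix $\kappa\in(0,\frac12]$ with $C_0\sqrt\kappa\leq\delta$, and $N\geq1$ with $(1-\frac\kappa4)^N\|R\|_{L^1}\leq\frac\delta2$. Put $\delta_1=\delta/(2N^2)$. Starting from $(v^0,u^0,R^0)=(v,0,R)$, we construct states $(v^k,b+u^k,R^k)$ with $\sup_s\|u^k_s\|_d\leq\delta$.

Apply Lemma \ref{Step} to the $k$-th state, with a tolerance $\delta_2\leq\delta_1$ to be chosen, and obtain $\theta,w,\tilde R$. Let $\chi:[0,1]\to[0,1]$ be continuous, equal to $1$ whenever $w_s\neq0$, and such that $|\{\chi\neq0\}|\leq2\delta_2$. Put
$$
v^{k+1}=v^k+\theta,\qquad u^{k+1}=(1-\chi)u^k+w,\qquad R^{k+1}=\tilde R+\chi u^k(1+v^{k+1}).
$$
This is again a state. At each time, $u^{k+1}_s$ equals either $w_s$ or $(1-\chi(s))u^k_s$. Hence $\|u^{k+1}_s\|_d\leq\delta$.

Since $b,u^k,v^k$ are bounded and vanish outside $\cO$, Lemma \ref{Step}(i) gives
$$
\|\chi u^k(1+v^{k+1})\|_{L^1}+\|(b+u^k)\theta\|_{L^1}\leq C\delta_2,
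$$
where $C$ does not depend on $\delta_2$. For small $\delta_2$ we therefore have
\begin{gather*}
\|R^{k+1}\|_{L^1}\leq(1-\tfrac\kappa4)\|R^k\|_{L^1}+\delta_1,\\
\|(b+u^{k+1})(1+v^{k+1})-(b+u^k)(1+v^k)\|_{L^1}\leq\kappa\|R^k\|_{L^1}+\delta_1.
\end{gather*}
Thus $\|R^k\|_{L^1}\leq(1-\frac\kappa4)^k\|R\|_{L^1}+k\delta_1$. Summing the second inequality over $k<N$ gives at most $4\|R\|_{L^1}+2N^2\delta_1$. The $N$-th state has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Non}]
{\bf (1)} Take a nonzero $f\in C_c^\infty(\cO)$ with $|\p_1f|\leq\frac14$. Then
$$
v^0=\p_1f,\qquad b^0=0,\qquad R^0=\tfrac12\nabla v^0-(\p_sf,0,\dots,0)
$$
is a state with $v^0\neq0$. Fix $0<\delta<\min\{\delta_0,\frac14,\sup_s\|v^0_s\|_1\}$. For $n\geq1$, let $(v^n,b^n,R^n)$ be obtained from the preceding state by Lemma \ref{Block} with tolerance $2^{-n}\delta$.

Then $v^n\to v$ in $C([0,1];L^1)$, with $v\geq-\frac12$ and $v\neq0$. Also $b^n\to b$ in $C([0,1];L^d)$, with $\div b=0$ and $\sup_s\|b_s\|_d\leq\delta_0$. We fix a Borel version of $b$ that vanishes outside $\cO$. The norms $\|R^n\|_{L^1}$ are summable, so $b^n(1+v^n)$ is a Cauchy sequence in $L^1$. Along a subsequence it converges almost everywhere to $b(1+v)$. Passing to the limit in \eqref{State} and using $\div b=0$, we obtain
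$$
bv\in L^1,\qquad\p_sv=\tfrac12\Delta v-\div(bv),\qquad v_s=0\ \text{ for }s\leq\tfrac12.
$$
In particular, $\int v_s\dif x=0$ for all $s$.

\medskip\noindent{\bf (2)} Choose a smooth positive probability density $g$ that equals a constant $c$ on $B_2$ and for which $\gamma:=\frac12\nabla\log g$ is bounded. Note that $\gamma=0$ on the supports of $b$ and $v$. Hence $\nu^1_s=g$ and $\nu^2_s=g+cv_s$ are two different $L^1$-continuous curves of probability densities solving
$$
\p_s\nu=\tfrac12\Delta\nu-\div((b+\gamma)\nu),\qquad\nu_{1/2}=g,
$$
with $(b+\gamma)\nu^i\in L^1$. By Lemma \ref{Known}(iii) there are two different laws $P^1,P^2$ on $C([\frac12,1];\mR^d)$ under which the coordinate process solves $\dif X_s=(b_s+\gamma)(X_s)\dif s+\dif W_s$ with initial density $g$.

Fix $x\in\mR^d$, and let $g_x$ be the density of the normal law with mean $x$ and covariance $\frac12\mI$. Put
$$
\Xi=\frac{g_x(X_{1/2})}{g(X_{1/2})}\exp\Big(-\int_{1/2}^1\gamma(X_s)\cdot\dif W_s-\frac12\int_{1/2}^1|\gamma(X_s)|^2\dif s\Big).
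$$
By Girsanov's theorem, $\tilde P^i:=\Xi\cdot P^i$ is a probability measure under which $X$ solves the equation with drift $b$ on $[\frac12,1]$, with initial density $g_x$. By It\^o's formula, under both $P^1$ and $P^2$,
$$
\int_{1/2}^1\gamma(X_s)\cdot\dif W_s=\frac12\log\frac{g(X_1)}{g(X_{1/2})}-\int_{1/2}^1\big(|\gamma|^2+\tfrac12\div\gamma\big)(X_s)\dif s.
$$
So $\Xi$ is the same strictly positive Borel function of the path under both laws. Therefore $\tilde P^1\neq\tilde P^2$.

Since $b_s=0$ for $s\leq\frac12$, we may run a Brownian motion from $x$ up to time $\frac12$, and then continue according to the conditional law of $\tilde P^i$ given $X_{1/2}$. This yields two solutions of \eqref{Add} with different laws. By the Yamada--Watanabe theorem, pathwise uniqueness fails too.
\end{proof}

\end{document}
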